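# Norine's matching grid conjecture is false, but a fractional version is true

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norine conjectured that every graph of large perfect matching width has a large grid as a matching minor. We disprove this, even for planar cubic bricks. In fact, excluding a matching covered graph $H$ as a matching minor bounds the width if and only if $H$ is an edge or an even cycle. We then prove a fractional grid theorem valid for all graphs. We also give a linear duality theorem for perfect matching width and an algorithm that approximates it in non-bipartite graphs.

## 1. Introduction

Graphs are finite and simple. Throughout, $G$ has a perfect matching, $V=V(G)$ and $n=|V|$.

A subgraph $H$ is *conformal* if $G-V(H)$ has a perfect matching. To *bicontract* a vertex of degree two is to contract both its edges. A *matching minor* is obtained from a conformal subgraph by bicontractions.

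An edge is *admissible* if it lies in a perfect matching. The *elementary components* of $G$ are the components of the graph of admissible edges. A connected graph whose edges are all admissible is *matching covered*. A cut is *tight* if every perfect matching has exactly one edge in it. A *brick* is a non-bipartite matching covered graph in which every tight cut has a single vertex on one side.

The *porosity* $\operatorname{por}(X)$ of $X\subseteq V$ is the largest number of edges that a perfect matching has in the cut $\delta(X)$. A *decomposition* of $G$ is a cubic tree with leaf set $V$. Its width is the largest porosity of a cut defined by an edge of the tree. The *perfect matching width* $\operatorname{pmw}(G)$ is the least width of a decomposition.

**Matching Grid Conjecture** (Norine [17]; see also Thomas [19]). *There is a function $f$ such that every matching covered graph of perfect matching width at least $f(k)$ has the $2k\times 2k$ grid as a matching minor.*

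### Previous work

Hatzel, Rabinovich and Wiederrecht [10] proved the bipartite case from the Directed Grid Theorem [13]. Campos et al. [3] recently announced a polynomial bound for the latter theorem.

Giannopoulou, Kreutzer and Wiederrecht [9] showed that, among bipartite graphs, excluding any planar bipartite matching covered graph bounds the width. Their key lemma says that a cut of porosity $k$ can be guarded by $k^2+2k$ edges of any perfect matching. They used it to approximate the width of bipartite graphs, and noted that no algorithm was known for other graphs.

Bowler et al. [2] made the guard bound linear using linear programming duality. They also bounded a bidirected analogue of treewidth in terms of cycle-width. They call the general conjecture one of the central open questions of the area, and it also motivates [1].

### Results

**Theorem 1.**

(a) *There are 3-connected planar cubic graphs of arbitrarily large perfect matching width without the $2\times3$ grid as a matching minor.*

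(b) *There are planar cubic bricks of arbitrarily large perfect matching width without the $6\times 6$ grid as a matching minor.*

So the conjecture is false. The next theorem shows that no other single family of matching covered graphs can replace the grids.

**Theorem 2.** *Let $H$ be matching covered. The graphs with a perfect matching and no $H$ matching minor have bounded perfect matching width if and only if $H$ is $K_2$ or an even cycle.*

A grid theorem does hold if the edges of the grid need only be likely to occur in a random perfect matching. Let $\operatorname{PM}(G)$ be the perfect matching polytope.

**Theorem 3.** *There is $c>0$ such that, if $\operatorname{pmw}(G)=w\ge2$, there are $x\in \operatorname{PM}(G)$ and a subgraph $H$ with*
$$\operatorname{tw}(H)\ge \frac{cw}{\log^2w}\qquad\text{and}\qquad x_e\ge \frac{c}{\log^2 w}\quad\text{for all }e\in E(H).$$

By [4], $H$ has a grid minor of order $\Omega(w^{1/10})$. By Lemma 5 below, the pair $(x,H)$ certifies the width up to a factor $O(\log^4w)$.

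Fix a perfect matching $M$, and write $G_F=G-V(F)$ for $F\subseteq M$. Let $\lambda(G,M)$ be the least $k$ with the following property: for every $T\subseteq M$ there is $F\subseteq M$ with $|F|\le k$ such that each elementary component of $G_F$ contains at most half of $T$. Note that $\lambda\geq1$.

**Theorem 4.** *For every $G$ and $M$,*
$$\tfrac13\lambda(G,M)\le \operatorname{pmw}(G)\le 200\,\lambda(G,M).$$
*A decomposition of width at most $600\operatorname{pmw}(G)$ can be found in time $n^{O(\operatorname{pmw}(G))}$.*

Combined with the dynamic program of [9], this counts the perfect matchings of any graph in time $n^{O(\operatorname{pmw}(G))}$. The first inequality of Theorem 4 is of the kind proved in [2, 9]. The second inequality and the algorithm are the new parts.

### Method

As in [9], we pass between cuts of small porosity and small guards. Tutte barriers take the place of the Dulmage–Mendelsohn order. This produces a digraph whose vertices are factor-critical subgraphs. A grid in that digraph need not lift to a bipartite grid in $G$, and the counterexamples exploit this.

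## 2. The counterexamples

**Lemma 5.** *If $x\in \operatorname{PM}(G)$ and $x_e\ge p>0$ on the edges of a subgraph $H$, then $\operatorname{tw}(H)<3\operatorname{pmw}(G)/p$.*

*Proof.* We may assume $n\ge4$. In a decomposition of width $w$, each cut contains at most $w/p$ edges of $H$. Give each leaf its own vertex as a bag. Give each inner node the ends of those edges of $H$ that join different branches at that node. This is a tree-decomposition with bags of size at most $3w/p$. ∎

A *theta* consists of two branch vertices joined by three internally disjoint paths of odd length. It is bipartite and has three perfect matchings. Let $\theta(G)$ be the largest number of thetas in a spanning subgraph of $G$ whose components are thetas and single edges. The $2\times 3$ grid is a theta, so the $6\times6$ grid has $\theta\ge6$.

**Lemma 6.** *If $H$ has a perfect matching and is a matching minor of $G$, then $\theta(H)\le\theta(G)$.*

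*Proof.* This is clear for conformal subgraphs. Suppose $H$ arises by contracting the path $v_1vv_2$ to a vertex $u$. Take a spanning subgraph of $H$ as in the definition, and lift each of its edges at $u$ to an edge at $v_1$ or $v_2$.

If they all lift to one vertex, say $v_1$, replace $u$ by $v_1$ and add the single edge $vv_2$. Otherwise $u$ lies on a theta, and we may assume that exactly one edge lifts to $v_2$. Replace $u$ by $v_1$ and extend that edge along $v_2vv_1$. All path lengths keep their parity. ∎

Let $\Gamma$ be a cubic bipartite graph with classes $A,B$, and let $Q\subseteq B$. Let $G(\Gamma,Q)$ be the cubic graph obtained by replacing each vertex of $A\cup Q$ by a triangle. The case $Q=\emptyset$ of the next lemma also follows from work of Joshi, Diwan, Raghul and Kothari [12].

**Lemma 7.** $\theta(G(\Gamma,Q))\le 2|Q|$.

*Proof.* A perfect matching contains one or three of the edges leaving a triangle. In the second case call the triangle *full*. Count the edges of $\Gamma$ in the matching from both sides. Since $|A|=|B|$, there are equally many full $A$-triangles and full $Q$-triangles.

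Suppose a spanning subgraph as above has more than $2|Q|$ thetas, and let $N$ be a perfect matching of it. A theta that meets a triangle contains at least two of its vertices, so each triangle meets at most one theta. Hence some theta $\Theta$ avoids all $Q$-triangles and all full $A$-triangles.

Replace $N$ on $\Theta$ by any perfect matching of $\Theta$. The avoided triangles keep their status. By the count above, no triangle meeting $\Theta$ becomes full.

Suppose a branch vertex $a$ of $\Theta$ lies in a triangle $abc$. Use the matching of $\Theta$ containing the edge that leaves the triangle at $a$. The triangle is not full, so this matching contains $bc$. Then $\Theta$ contains a triangle, which is impossible.

So both branch vertices lie in $B\setminus Q$, and each of the three paths alternates between vertices of $B\setminus Q$ and $A$-triangles. Suppose a path crosses a triangle using only one triangle edge. Then the edges before and after it lie in a common perfect matching of $\Theta$, which makes the triangle full. Hence consecutive $B$-vertices on a path are four edges apart. The paths therefore have even length, a contradiction. ∎

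*Proof of Theorem 1.* For $m\ge3$, let $R_m$ be the Cartesian product of an $m$-cycle and an $m$-vertex path, drawn in the plane. Its barycentric subdivision is a simple, properly 3-coloured triangulation. Each 3-cycle of the subdivision consists of a mutually incident vertex, edge and face of $R_m$, and so bounds a face.

Let $\Gamma_m$ be the dual of this triangulation. It is planar, cubic and bipartite. By planar duality:

> (†) Every cut of $\Gamma_m$ has at least three edges, with equality only if one side is a single vertex.

Contracting the faces of $\Gamma_m$ that correspond to vertices of $R_m$ gives $R_m$. Thus $\operatorname{tw}(\Gamma_m)\ge m$.

The graph $G=G(\Gamma_m,Q)$ is planar, cubic and 3-connected, and it has $\Gamma_m$ as a minor. By König's theorem $\Gamma_m$ has a 3-edge-colouring, and this extends to $G$. So both graphs are matching covered. By Lemma 5 with $p=1/3$, both have perfect matching width greater than $m/9$.

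Taking $Q=\emptyset$ proves (a), by Lemmas 6 and 7.

For (b), let $Q$ consist of two vertices without a common neighbour. Then $\theta(G)\le4$, so it remains to show that $G$ is a brick.

A tight cut has one edge of each colour, so it has three edges. Suppose neither side is a single vertex. Then the three edges are disjoint, since otherwise moving a common end across the cut would give a smaller cut. So the cut splits no triangle, and by (†) one side is a triangle. It therefore suffices to show that each triangle is full in some perfect matching.

Every vertex of $A\cup Q$ belongs to a non-adjacent pair $a\in A$, $b\in Q$. We claim that $\Gamma_m-N[a]-N[b]$ has a perfect matching. Otherwise Hall's theorem gives $X\subseteq A\setminus(\{a\}\cup N(b))$ with $|N(X)\setminus N(a)|<|X|$. Then $X'=X\cup\{a\}$ satisfies $|N(X')|\le|X'|+1$. So at most three edges leave $X'\cup N(X')$. This set contains $N[a]$ and avoids $N(b)$, contradicting (†).

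Add the six edges at $a$ and $b$ to this matching. The result extends to a perfect matching of $G$ in which the triangles of $a$ and $b$ are full. ∎

## 3. Building decompositions from barriers

Fix a perfect matching $M$. A vertex set is *$M$-closed* if no edge of $M$ leaves it. The union, intersection and difference of sets $X,Y$ each have porosity at most $\operatorname{por}(X)+\operatorname{por}(Y)$.

The *surplus* $s(S)$ of $S\subseteq V$ is $|S|$ minus the number of odd components of $G-S$. It is non-negative. A set of surplus zero, possibly empty, is a *barrier*.

A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching. Call $S$ *reduced* if all components of $G-S$ are factor-critical. Every $S$ can be enlarged in polynomial time to a reduced set without increasing its surplus, by repeating two steps:

- From an even component, add any vertex.
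- If an odd component $D$ has a vertex $v$ such that $D-v$ has no perfect matching, add $v$ and a set violating Tutte's condition in $D-v$.

A component $D$ of $G-S$ is a *pocket* if exactly one edge of $M$ leaves it. Let $s_D\in S$ be the other end of that edge. We call $D$ the pocket of $s_D$, and call $D\cup\{s_D\}$ a *block*. Pockets are odd, and blocks are disjoint and $M$-closed. A vertex of $S$ without a pocket is *loose*.

If $S$ is reduced and $s(S)\le\tau$, then:

1. A union of $j$ components of $G-S$ has porosity at most $\tau+j$. Indeed, every other component uses up a vertex of $S$.
2. At most $\tau/2$ components are not pockets, since each such component sends at least three edges of $M$ to $S$. Hence at most $3\tau/2$ vertices are loose.

For reduced $S$, let $\Delta(S)$ be the digraph on the pockets with an arc $D\to D'$ whenever $D\ne D'$ and $s_{D'}$ has a neighbour in $D$.

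**Lifting.** A family of disjoint directed cycles in $\Delta(S)$ gives a perfect matching $N$ of $G$. For each of its arcs $D\to D'$, take an edge $vs_{D'}$ with $v\in D$ and a perfect matching of $D-v$. Use $M$ elsewhere. For each such arc, $M\cup N$ contains a path from $s_D$ to $s_{D'}$ with interior in $D$.

**Proposition 8.** *Let $\sigma,k\ge1$ be integers, and suppose that both of the following hold.*

(α) *For every $P\subseteq V$ there is $S$ with $s(S)\le\sigma$ such that each component of $G-S$ contains at most $\frac34|P|$ vertices of $P$.*

(β) *For every reduced $S$ and every set $T$ of vertices of $\Delta(S)$, there is a set $W$ of at most $k$ vertices such that each strong component of $\Delta(S)-W$ contains at most half of $T$.*

*Then $\operatorname{pmw}(G)\le 12k+16\sigma+44$.*

*Proof.* Put $\tau=\sigma+2$. A *hierarchy* on a set is obtained by repeatedly splitting it into two non-empty parts. A hierarchy on $V$ that ends in singletons gives a decomposition.

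**Step 1.** *If $S$ is reduced and $s(S)\le\tau$, there is a hierarchy on $V$ that ends in the components of $G-S$ and the single vertices of $S$, and whose sets all have porosity at most $12k+4+6\tau$.*

First separate the union of the blocks from the remaining components and loose vertices. Split the latter arbitrarily. By (1) and (2), the resulting sets have porosity at most $3\tau$.

Write $\Delta=\Delta(S)$. For $U\subseteq V(\Delta)$, let $\widehat U$ be the union of its blocks.

Suppose every arc leaving $U$ ends in a set $T$, and put $b=|T|+3\tau/2$. A perfect matching has at most $b$ edges from the pockets of $U$ to $V\setminus\widehat U$. Pockets are odd, so at least $|U|-b$ of the vertices $s_D$ with $D\in U$ are matched into these pockets. Hence $\operatorname{por}(\widehat U)\le 2b$.

Call $U\subseteq V(\Delta)\setminus T$ *$T$-convex* if no directed walk in $\Delta-T$ leaves $U$ and returns to it. Let $R$ be the set reachable from such a $U$ in $\Del-T$. All arcs leaving $R$, and all arcs leaving $R\setminus U$, end in $T$. So
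$$\operatorname{por}(\widehat U)\le4|T|+6\tau .$$

We now split $V(\Delta)$ recursively, starting with $U=V(\Delta)$ and $T=\emptyset$. In later calls, $U$ is a strong component of $\Delta-T$ for some $T$ with $|T|\le2k$.

Suppose $|U|\ge2$. Pick $u\in U$, put $T'=T\cup\{u\}$, and take $W$ for $T'$ from (β). Split off $U\cap(T'\cup W)$ and divide it arbitrarily. It has at most $k+1$ elements, so this gives porosity at most $\tau+2k+2$.

The remainder is a $(T'\cup W)$-convex union of strong components of $\Delta-(T'\cup W)$. Split these off in topological order. All sets so obtained are $(T'\cup W)$-convex, and $|T'\cup W|\le3k+1$.

Each of these strong components lies in a strong component $K$ of $\Delta-W$. It is therefore also a strong component of $\Delta-(W\cup(T'\cap K))$. Since $|W\cup(T'\cap K)|\le2k$, we may recurse.

Finally, split each block into $D$ and $\{s_D\}$. This completes Step 1.

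**Step 2.** A *certificate* for $X\subseteq V$ is a pair $P\subseteq S$ such that $X$ is a union of components of $G-S$, and each vertex of $S\setminus P$ has a pocket disjoint from $X$. In any perfect matching these pockets use up at least $|S\setminus P|$ vertices of $S$. So $\operatorname{por}(X)\le|P|$.

We recursively split sets that have a certificate with $|P|\le10\tau+8$. We start with $X=V$ and $S=P=\emptyset$.

Suppose $|X|\ge2$. Apply (α) to $P$, add one vertex of $X$ to the resulting set, and enlarge it to a reduced set $S'$. Then $s(S')\le\tau$. Intersect the hierarchy of Step 1 for $S'$ with $X$, dropping empty and repeated sets. All resulting sets have porosity at most
$$(12k+4+6\tau)+(10\tau+8)=12k+16\sigma+44 .$$
The last sets are singletons or proper subsets $X\cap D$ of $X$, where $D$ is a component of $G-S'$. It remains to find a certificate for $X\cap D$.

Put $S''=S'\cup(S\cap D)$. Then $X\cap D$ is a union of components of $G-S''$. Let $P''$ consist of:

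- the loose vertices of $S'$, and the vertex of $S'$ whose pocket is $D$, if there is one;
- the vertices of $P\cap D$;
- each $s\in(S\setminus P)\cap D$ whose block with respect to $S$ contains an edge of $M\cap\delta(D)$.

By (1) and (2),
$$|P''|\le(\tfrac32\tau+1)+\tfrac34|P|+(\tau+1)\le10\tau+8 .$$

A vertex of $S'\setminus P''$ keeps its pocket, which is disjoint from $D$. Now let $s\in(S\cap D)\setminus P''$, with pocket $Q$ in $G-S$. Then $(Q\cup\{s\})\cap D$ is $M$-closed. So the component of $G[Q\cap D]$ containing the $M$-partner of $s$ is a pocket in $G-S''$, and it is disjoint from $X$. ∎

## 4. Guards and duality

The next lemma is the key lemma of [9] for arbitrary graphs. The idea of using linear programming duality for such lemmas is from [2].

**Lemma 9.** *Suppose every perfect matching contains at most $k$ edges of a set $E'$. Then there is $F\subseteq M$ with $|F|\le2k$ such that no edge of $E'$ is admissible in $G_F$.*

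*Proof.* Let $w$ be the indicator vector of $E'$. We may assume that the maximum weight of a perfect matching is exactly $k$. The Cunningham–Marsh theorem [6] gives an integral optimal dual solution. That is, there are integers $y_v$, and integers $z_U\ge0$ for the odd sets $U\subseteq V$, such that
$$a_e:=y_u+y_v+\sum_{U\supseteq e}z_U-w_e\ge0\quad(e=uv),\qquad \sum_v y_v+\sum_U z_U\frac{|U|-1}2=k .$$

For a perfect matching $N$, put $j_U(N)=(|N\cap\delta(U)|-1)/2$, a non-negative integer. Summing over the edges of $N$ gives
$$w(N)+a(N)+\sum_U z_U\,j_U(N)=k. \tag{3}$$

Let $F$ consist of all $e\in M$ with $w_e+a_e>0$, together with $2j_U(M)$ edges of $M\cap\delta(U)$ for each $U$ with $z_U>0$. By (3), $|F|\le2k$.

Let $N\supseteq F$ be a perfect matching. Then $a(N)\ge a(M)$. Since $|N\cap\delta(U)|$ is odd, also $j_U(N)\ge j_U(M)$ whenever $z_U>0$. So (3) gives $w(N)\le w(M)$. As $M\cap E'\subseteq F\subseteq N$, it follows that $N\cap E'\subseteq F$. ∎

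In a bipartite graph, each elementary component of $G_F$ has porosity $O(|F|)$ in $G$. This fails in general. Take a cycle $ua_1\dots a_mvb_m\dots b_1$, and join each pair $a_i,b_i$ and the pair $u,v$ by a new path of length three. After deleting the two inner vertices of the new $u$–$v$ path, the cycle is an elementary component. Yet its porosity in $G$ is $2m+2$. We therefore work with different sets.

A *cell* of a graph $H$ with perfect matching $M$ is a union of even components of $H-S$, where $S$ is a barrier, called its *witness*. Cells are unions of elementary components. If $Y$ is a cell with witness $S$, and $S'$ is a barrier of $H[Y]$, then $S\cup S'$ is a barrier of $H$. In particular, a cell of $H[Y]$ is a cell of $H$.

**Lemma 10.**

(i) *If $Y$ is a cell with witness $S$ and $U$ is $M$-closed, then $Y\cap U$ is a cell of $H[U]$ with witness $S\cap U$.*

(ii) *If $H[D]$ is factor-critical and $e$ is the only edge of $M$ leaving $D$, then every cell containing $e$ contains $D$.*

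(iii) *If $e,f\in M$ lie in different elementary components, some cell contains exactly one of them. Such a cell and its witness can be found in polynomial time.*

*Proof.* (i) The vertices of $S\cap U$ are matched into distinct odd components of $H-S$, and each of these meets $U$ in an odd set. So $S\cap U$ is a barrier of $H[U]$. The components of $H[U]-S$ inside $Y$ are $M$-closed, and hence even.

(ii) Let $e=bb'$ with $b\in D$, and let $S$ witness a cell containing $e$. Suppose $v\in D\cap S$. Rematching $D-v$ gives a perfect matching of $H-v-b'$. But the $|S|$ odd components of $H-S$ avoid $b'$, and they cannot all be matched to $S-v$. So $D$ avoids $S$. Being connected, it lies in the cell.

(iii) Add edges that create no new perfect matching for as long as possible. This preserves the elementary components, and cells of the new graph are cells of the old one. So we may assume that $H$ is *saturated*, meaning that no such edge can be added.

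Lovász's Cathedral Theorem [16, Section 5.3] describes such a graph as follows. It has an elementary component inducing a graph $H_0$ whose maximal barriers are cliques that partition $V(H_0)$. The graph $H-V(H_0)$ is a disjoint union of possibly empty saturated graphs $H_S$, one for each maximal barrier $S$ of $H_0$. Each $H_S$ is joined completely to $S$ and to nothing else.

Since these barriers are cliques, each $S$ is also a barrier of $H$. So each $V(H_S)$ is a cell. One of $e,f$ lies in some $H_S$. If the other does not lie in that $H_S$, we are done. Otherwise apply induction to $H_S$.

To find the structure, try each elementary component as $H_0$. Two vertices $u,v$ lie in the same maximal barrier exactly when $H_0-u-v$ has no perfect matching. ∎

We use two immediate facts about sets $F\subseteq F'\subseteq M$. Each elementary component of $G_{F'}$ lies in an elementary component of $G_F$. An elementary component of $G_F$ that avoids $V(F')$ is also one of $G_{F'}$.

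**Lemma 11.** *If $\lambda(G,M)\le k$, then* (α) *holds with $\sigma=6k+2$. The set $S$ can be found in time $n^{O(k)}$.*

*Proof.* Call a set *heavy* if it contains more than half of $P$. Suppose that no suitable $S$ exists. Below, $F$ and $F'$ range over subsets of $M$ of size at most $3k+1$. If $S$ is a barrier of $G_F$, then $S\cup V(F)$ has surplus $2|F|$ in $G$. Therefore:

> (∗) For every barrier $S$ of $G_F$, the graph $G_F-S$ has a heavy component.

In particular $V(G_F)$ is a heavy cell. Let $Y_F$ be a smallest heavy cell of $G_F$. Add a reduced barrier of $G[Y_F]$ to its witness and apply (∗). This gives a heavy set $D_F\subseteq Y_F$ that induces a factor-critical graph. Exactly one edge $e_F$ of $M$ leaves $D_F$, and $e_F$ lies in $Y_F$.

*Claim 1. If $F\subseteq F'$, every heavy cell $Y$ of $G_F$ contains $Y_{F'}$.*

Put $U=Y_{F'}$, and let $S$ and $S_U$ be witnesses of $Y$ and $U$. By Lemma 10(i), $Y\cap U$ is a cell of $G_{F'}$ with witness $S_U\cup(S\cap U)$. Consider the heavy component that (∗) gives for this witness. It meets $U$, so it lies in $U$. It then avoids $S$ and meets $Y$, so it lies in $Y$. Thus $Y\cap U$ is heavy, and minimality gives $U\subseteq Y$.

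*Claim 2. If $F\subseteq F'$, then $e_F$ and $e_{F'}$ lie in the same elementary component of $G_F$.*

Otherwise, by Lemma 10(iii), some cell of $G_F$ contains exactly one of them. By Lemma 10(ii) it contains $D_F$ or $D_{F'}$, so it is heavy. By Claim 1 it contains both $Y_F$ and $Y_{F'}$, a contradiction.

Let $B(F)$ be the elementary component of $G_F$ containing $e_F$. By Claim 2, $B(F')\subseteq B(F)$ whenever $F\subseteq F'$. We finish with the usual haven argument [11, 18].

Choose $F$ with $|F|\le2k$ so that $B(F)$ has as few vertices as possible. Put $T=F\cup\{e_F\}$. Since $\lambda\le k$, there is $W\subseteq M$ with $|W|\le k$ such that $B(W)$ contains at most $k$ edges of $T$. Let $F'$ consist of $W$ and these edges, so that $|F'|\le2k$.

Then $B(F')\subseteq B(W)$, so $B(F')$ avoids $V(T)$. Hence $B(F')=B(W\cup T)$. This lies in $B(F)$ and avoids $e_F$, contradicting the choice of $F$.

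For the algorithm, start with $Y_F=V(G_F)$ for every $F$. Treat each use of (∗) as a test: if it fails, we have found $S$. Whenever Claim 2 fails for a pair $F\subseteq F'$, the proofs of the claims replace $Y_F$ or $Y_{F'}$ by a smaller heavy cell. This happens at most $n^{O(k)}$ times. If Claim 2 holds for all pairs, the haven argument shows that $\lambda>k$. ∎

*Proof of Theorem 4.* The case $n=2$ is trivial. Otherwise take a decomposition of width $w$ and a non-empty set $T\subseteq M$. Some inner node has at most half of $V(T)$ in each of its three branches. A perfect matching has at most $3w/2$ edges between different branches. By Lemma 9, there is $F$ with $|F|\le3w$ such that each elementary component of $G_F$ lies in one branch. Thus $\lambda\le3w$.

Conversely, let $\lambda\le k$. Lemma 11 gives (α). To prove (β) for a set $T$ of pockets, apply the definition of $\lambda$ to the edges of $M$ at the vertices $s_D$ with $D\in T$. This gives a set $F$. Let $W$ be the set of pockets whose blocks contain an edge of $F$, so that $|W|\le k$.

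By lifting, the vertices $s_D$ along any directed cycle of $\Delta(S)-W$ lie in one elementary component of $G_F$. The same then holds for each strong component, which proves (β). Proposition 8 now gives $\operatorname{pmw}(G)\le108k+76\le200k$.

The construction in Proposition 8 uses (α) and (β) polynomially often, and the sets $W$ can be found by exhaustive search. Run it for $k=1,2,\dots$. It succeeds for some $k\le\lambda\le3\operatorname{pmw}(G)$. ∎

## 5. Proof of Theorem 2

If $H$ is not bipartite, it is not a matching minor of any of the bipartite graphs $\Gamma_m$, whose widths are unbounded.

Suppose $H$ is bipartite but is neither $K_2$ nor a cycle. The first edge and the first two ears of a bipartite ear decomposition [16, Theorem 4.1.6] form a conformal theta. By Lemmas 6 and 7, $H$ is not a matching minor of any $G(\Gamma_m,\emptyset)$. These graphs also have unbounded width.

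Every non-empty graph with a perfect matching has $K_2$ as a matching minor. It remains to consider a graph $G$ with no $C_{2m}$ matching minor, where $m\ge2$. All its conformal cycles have length less than $2m$. We show that $\lambda(G,M)\le m^3$, so that Theorem 4 gives $\operatorname{pmw}(G)\le200m^3$.

We use Little's theorem [15]: any two edges of a matching covered graph lie on a conformal cycle.

Let $e,f\in M$ be distinct edges in an elementary component $B$ of some $G_F$. Take a conformal cycle $C$ of $B$ through both, and a perfect matching $N$ of $B$ that alternates on $C$. Let $Z$ be the union of $C$ and the components of $M\cup N$ that meet $C$.

There are fewer than $m$ such components, and each is an edge or a conformal cycle. So $V(Z)$ is $M$-closed and contains fewer than $m^2$ edges of $M$. The matchings $M$, $N$ and $N\mathbin{\triangle}E(C)$ show that $Z$ is matching covered. Call $Z$ a *connector* for $e,f$ in $B$.

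Suppose $\lambda>m^3$. Then there is $T\subseteq M$ such that, whenever $|F|\le m^3$, some elementary component $B(F)$ of $G_F$ contains more than half of $T$. These components shrink as $F$ grows.

Let $B_0=B(\emptyset)$, choose $e_0\in M$ in $B_0$, and let $Z_0$ be this edge. For $i=1,\dots,m$ in turn:

- let $F_i$ be the set of edges of $M$ in $Z_0\cup\dots\cup Z_{i-1}$, so that $|F_i|\le m^3$;
- put $B_i=B(F_i)$ and choose $e_i\in M$ in $B_i$;
- let $Z_i$ be a connector for $e_{i-1},e_i$ in $B_{i-1}$.

The union of the $Z_i$ is conformal and matching covered. Moreover $Z_i$ and $Z_j$ are vertex-disjoint when $|i-j|\ge2$. By Little's theorem the union has a conformal cycle through $e_0$ and $e_m$. Each of its two arcs between these edges has at least $m-1$ edges. So the cycle has length at least $2m$, a contradiction. ∎

## 6. The fractional grid theorem

We need the path-matching theorem. For $U,W\subseteq V$ define
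$$\rho(U,W)=\min_S\bigl(|S|-o(S)\bigr).$$
Here $S$ ranges over the sets meeting every $U$–$W$ path, including one-vertex paths, and $o(S)$ counts the odd components of $G-S$ disjoint from $U\cup W$. Let $\Phi$ be the Tutte matrix of $G$, that is, its generic skew-symmetric adjacency matrix.

**Path-matching theorem** (Cunningham and Geelen [5]; this form of the minimum is due to Frank and Szegő [8]). *We have*
$$\rho(U,W)=|U|+|W|-n+\operatorname{rank}\Phi[V\setminus U,\,V\setminus W].$$
*If $U,W$ are disjoint and $|U|=|W|=\rho(U,W)$, there are $|U|$ disjoint $U$–$W$ paths whose union is conformal.*

Since $\Phi$ is non-singular, $U\mapsto\rho(U,W)$ is a matroid rank function for each fixed $W$.

A *bisection* of a set is a partition into two equal parts.

**Proposition 12.** *Let $t$ be a sufficiently large multiple of $4$, and suppose $\operatorname{pmw}(G)>44t+44$. Then there is a set of $t$ vertices such that, for each of its bisections, there are $t/2$ disjoint paths between the two parts and a point $x\in \operatorname{PM}(G)$ with $x_e\ge1/200$ on all edges of these paths.*

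*Proof.* By Proposition 8 with $k=t$ and $\sigma=2t$, either (β) or (α) fails.

**Case 1: (β) fails for $\Delta=\Delta(S)$ and $T$.** We follow Reed [18]. Call a strongly connected subgraph of $\Delta$ *large* if it contains more than half of $T$. Let $X$ be a smallest set meeting all large subgraphs. Then $|X|>t$.

Let $A,B\subseteq X$ be disjoint and of equal size, and let $|W|<|A|$. By minimality, some large subgraph avoids $(X\setminus A)\cup W$, and so meets $A$. Likewise, some large subgraph avoids $W$ and meets $B$. The two intersect, so $W$ does not separate $A$ from $B$. By Menger's theorem there are $|A|$ disjoint directed paths from $A$ to $B$, and similarly from $B$ to $A$.

In the multigraph formed by these two linkages, each vertex has equal in-degree and out-degree, at most two. Add loops to make all these degrees two. By König's theorem, the original arcs split into two families of disjoint cycles. Lift them to perfect matchings $N_1,N_2$.

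Then $M\cup N_1\cup N_2$ contains $|A|$ disjoint paths from $\{s_D:D\in A\}$ to $\{s_D:D\in B\}$. So any $t$ of the vertices $s_D$ with $D\in X$ will do, with $x$ the average of the three matchings.

**Case 2: (α) fails for $P$.** Call a set *heavy* if it contains more than half of $P$. Whenever $s(S)\le2t$, the graph $G-S$ has a component $D(S)$ containing more than $\frac34$ of $P$. Define
$$r(U)=\min\{\rho(U,W):W\text{ heavy}\}.$$
This function is monotone, vanishes on $\emptyset$, and grows by at most one when a vertex is added.

Suppose $r(U)\le2t$, and let $W$ and $S$ attain the minima. Then $s(S)\le2t$. The component $D(S)$ meets $W$, so it avoids $U$, and $\rho(U,D(S))=r(U)$. This has two consequences:

- If $r(U)\le2t$, then $U$ avoids a connected heavy set.
- If $r(U),r(U')\le2t$, then $r(U\cup U')+r(U\cap U')\le r(U)+r(U')$. To see this, use the rank function $\rho(\cdot,W)$ for the heavy set $W=D(S)\cap D(S')$.

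*Step 1: there is a matching $X$ of $t$ edges with $r(V(X))=2t$.*

Suppose a matching with vertex set $U$ satisfies $r(U)=|U|\le2t-2$. Let $C\supseteq U$ be maximal with $r(C)=|U|$, and let $D$ be a connected heavy set avoiding $C$. Choose $v_0\in D$, and let $C'\supseteq C\cup\{v_0\}$ be maximal with $r(C')=|U|+1$.

The set $C'$ is not heavy. So $D$ contains an edge $uv$ with $u\in C'$ and $v\notin C'$. Submodularity applied with $C$ gives $r(U\cup\{u\})=|U|+1$. Applied with $C'$, it gives $r(U\cup\{u,v\})=|U|+2$. Add $uv$ to the matching and repeat.

It follows that $r(U)=|U|$ for all $U\subseteq V(X)$.

*Step 2: $\rho(V(A),V(B))=t$ for every bisection $(A,B)$ of $X$.*

Otherwise let $S$ attain a smaller value. If $D(S)$ meets $V(B)$, then $\rho(V(A),D(S))<t$, contradicting Step 1. The case that it meets $V(A)$ is symmetric. If it meets neither, then $\rho(V(X),D(S))\le t$, again a contradiction.

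For each bisection, fix $t$ paths as in the path-matching theorem. Together with $X$ they form disjoint cycles, on which the edges of $A$ and $B$ occur alternately. Let $y=y^{A,B}$ be $\frac12$ on these cycles, $1$ on a perfect matching of the remaining vertices, and $0$ elsewhere.

Choose one end of each edge of $X$, once and for all. These are our $t$ vertices. For each bisection, the cycles contain $t/2$ disjoint paths between the chosen ends of $A$ and those of $B$.

Some of the cycles may be odd, so $y$ need not lie in $\operatorname{PM}(G)$. By Edmonds' theorem [7], we must arrange that $\delta(Z)$ has weight at least $1$ for every odd set $Z$.

The number $y(\delta(Z))$ is an integer. If it is zero, then $Z$ is a union of components of the support of $y$, and both $Z$ and its complement contain an odd cycle. In that case $Z$ is *critical*: it is odd, no edge of $X$ leaves it, and the set $J$ of edges of $X$ inside it satisfies $2\le|J|\le t-2$.

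For critical $Z$, counting the paths that leave $Z$ gives
$$y(\delta(Z))\ge\bigl|\,|J\cap A|-|J\cap B|\,\bigr|. \tag{4}$$

*Step 3: some convex combination $x_0$ of the vectors $y^{A,B}$ has $x_0(\delta(Z))\ge1.015$ for all critical $Z$.*

By taking complements, assume $|J|\le t/2$. All $o(1)$ terms below tend to zero as $t\to\infty$, uniformly in $Z$. Let $x_1$ be the average of $y$ over a uniformly random bisection.

Suppose $|J|\ge3$. Generate the bisection by pairing up $X$ at random and then splitting each pair at random. With probability $1-o(1)$, at least three elements of $J$ are paired outside $J$. For $|J|\le\sqrt t$ this follows from a union bound on three fixed elements. For larger $J$, reveal partners one at a time: there are at least $|J|/2$ steps, and each leaves $J$ with conditional probability at least $\frac12$.

A sum of at least three independent random signs has expected absolute value at least $\frac32$. So (4) gives $x_1(\delta(Z))\ge\frac32-o(1)$.

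Now suppose $J=\{e,f\}$. Let $q(e,f)$ be the probability that $e,f$ lie on a common cycle with no other edge of $X$. We have $y(\delta(Z))\ge1$ outside this event, and $y(\delta(Z))\ge2$ when $e,f$ are on the same side of the bisection. Hence
$$x_1(\delta(Z))\ge\max\{1,\ \tfrac32-q(e,f)\}-o(1).$$

Call the pair *exceptional* if $q(e,f)\ge\frac14$. Since $\sum_fq(e,f)\le1$, the exceptional pairs form a graph on $X$ of maximum degree at most four. By Vizing's theorem they are covered by five pairings of $X$.

Choose one of these five pairings at random, and then a uniformly random bisection that keeps each of its pairs together. Let $x_2$ be the resulting average of $y$. An exceptional pair is on the same side always under one pairing, and with probability at least $\frac12-o(1)$ under the others. So $x_2(\delta(Z))\ge\frac65-o(1)$ when $J$ is exceptional.

Put $x_0=0.9x_1+0.1x_2$. Then $x_0(\delta(Z))\ge1.02-o(1)$ when $J$ is exceptional, and $x_0(\delta(Z))\ge1.125-o(1)$ otherwise. This proves Step 3.

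Finally, for any bisection let $x=0.99x_0+0.01y^{A,B}$. This vector is non-negative, has weight $1$ at every vertex, and has weight at least $1$ on every odd cut. So $x\in \operatorname{PM}(G)$, and $x_e\ge1/200$ on the required paths. ∎

*Proof of Theorem 3.* For bounded $w$, take $H$ to be one edge of $M$ and $c$ small. Otherwise Proposition 12 gives a set $X$ of $t=\Theta(w)$ vertices.

We use the cut-matching game of Khandekar, Rao and Vazirani [14]. One can adaptively choose $h=O(\log^2t)$ bisections of $X$ so that, whichever perfect matchings across them are returned, their union as a multigraph has edge expansion at least $\frac12$.

Answer each bisection with the paths from Proposition 12. Let $H$ be the union of all these paths, and let $x$ be the average of the $h$ corresponding points of $\operatorname{PM}(G)$. Then $x_e\ge1/(200h)$ on $H$.

There is a set $Y$ of at most $\operatorname{tw}(H)+1$ vertices such that each component of $H-Y$ contains at most half of $X$. If $|Y|<t/4$, some union of components contains between $t/4$ and $t/2$ vertices of $X$. By expansion, at least $t/8$ of our paths leave this union, and each of them meets $Y$. A vertex lies on at most $h$ paths. So in either case $|Y|\ge t/(8h)$, and $\operatorname{tw}(H)=\Omega(w/\log^2w)$. ∎

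## 7. An open question

Theorem 2 shows that a grid theorem for matching minors needs at least two families of obstructions. We have not proved such a theorem. Do the grids and the graphs $G(\Gamma_m,\emptyset)$ together suffice?

## References

1. T. Abrishami, N. Bowler, A. Joó, F. Reich, Q. Tao. A structure theorem for rooted connectivity in bidirected graphs. arXiv:2509.23394.
2. N. Bowler, E. Ghorbani, F. Gut, R. W. Jacobs, F. Reich. Hitting cycles through prescribed vertices or edges. arXiv:2412.06557.
3. V. Campos, A. Ibiapina, R. Lopes, R. Nogueira, I. Sau. Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem. arXiv:2611.34710.
4. J. Chuzhoy, Z. Tan. Towards tight(er) bounds for the Excluded Grid Theorem. *J. Combin. Theory Ser. B* 146 (2021).
5. W. H. Cunningham, J. F. Geelen. The optimal path-matching problem. *Combinatorica* 17 (1997).
6. W. H. Cunningham, A. B. Marsh. A primal algorithm for optimum matching. *Math. Programming Study* 8 (1978).
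7. J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. *J. Res. Nat. Bur. Standards* 69B (1965).
8. A. Frank, L. Szegő. Note on the path-matching formula. *J. Graph Theory* 41 (2002).
9. A. C. Giannopoulou, S. Kreutzer, S. Wiederrecht. Excluding a planar matching minor in bipartite graphs. arXiv:2106.00703.
10. M. Hatzel, R. Rabinovich, S. Wiederrecht. Cyclewidth and the grid theorem for perfect matching width of bipartite graphs. arXiv:1902.01322.
11. T. Johnson, N. Robertson, P. D. Seymour, R. Thomas. Directed tree-width. *J. Combin. Theory Ser. B* 82 (2001).
12. R. Joshi, A. A. Diwan, S. Raghul, N. Kothari. θ-free matching covered graphs: characterization and consequences. arXiv:2407.05264.
13. K. Kawarabayashi, S. Kreutzer. The Directed Grid Theorem. *STOC* 2015.
14. R. Khandekar, S. Rao, U. Vazirani. Graph partitioning using single commodity flows. *J. ACM* 56 (2009).
15. C. H. C. Little. A theorem on connected graphs in which every edge belongs to a 1-factor. *J. Austral. Math. Soc.* 18 (1974).
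16. L. Lovász, M. D. Plummer. *Matching Theory*. North-Holland, 1986.
17. S. Norine. *Matching structure and Pfaffian orientations of graphs*. PhD thesis, Georgia Institute of Technology, 2005.
18. B. Reed. Introducing directed tree width. *Electron. Notes Discrete Math.* 3 (1999).
19. R. Thomas. A survey of Pfaffian orientations of graphs. *Proc. ICM* 2006, vol. III.
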